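\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{qst}[Thm]{Question}
\newtheorem{rmk}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Zh}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
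\newcommand{\rk}[2]{|#1\rangle\langle #2|}

\title[Exotic circle actions and flows]{Exotic circle actions and flows on every classifiable $C^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every classifiable $C^*$-algebra, for instance the Jiang--Su
algebra $\Zh$, admits a circle action and a flow whose crossed products are
simple but not $\Zh$-stable. If the algebra has a trace, the same holds for
every non-discrete second countable locally compact group which is abelian or
compact. Every non-discrete second countable locally compact amenable group has
such an action on some classifiable algebra.
\end{abstract}

\maketitle

Call a $C^*$-algebra \emph{classifiable} if it is simple, separable, nuclear and
$\Zh$-stable and satisfies the Universal Coefficient Theorem. We do not require a
unit. The name refers to the classification of such algebras by $K$-theory and
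traces; for the unital case, which is all we use, see \cite{Phi,GLN,TWW,CGSTW}.
Examples such as those of Villadsen and R{\o}rdam (\cite{Vil,Ror03}) show that
$\Zh$-stability does not follow from the other hypotheses. It is therefore
important to know which constructions preserve it. For crossed products by
amenable groups, the situation is as follows.
\begin{enumerate}
\item The crossed product of a unital classifiable algebra by any action of a
countable discrete amenable group is $\Zh$-stable. The purely infinite case is in
\cite{Sza}, and the stably finite case is in the recent preprint \cite{OAI}; see
also \cite{Gar}.
\item Hirshberg (\cite{Hir}) constructed a simple AH algebra which is not
$\Zh$-stable, and an automorphism of it whose crossed product is classifiable.
The dual action is a circle action on a classifiable algebra whose crossed
product is simple and not $\Zh$-stable.
\item Asadi-Vasfi, Hirshberg and Seth (\cite{AHS}) extended that construction to
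actions of $\Z^d$, with prescribed radii of comparison for the algebra and for
the crossed product.
\end{enumerate}
In (2) and (3), the classifiable algebra comes out of a Villadsen-type
construction and cannot be chosen in advance. Hirshberg asked whether it can have
a unique trace, and whether there is an example for the group $\R$
(\cite[Questions 3 and 4]{Hir}; see also the discussion after
\cite[Problem XLI]{STW}).

We answer both questions, and show that the algebra can be any classifiable
algebra at all. This includes $\Zh$, the UHF algebras and the Cuntz algebras. We
also show that every non-discrete amenable group gives rise to an example. These
results make up Corollary~\ref{cor:main}. They are deduced from
Theorem~\ref{thm:main}, which turns a well-behaved action into an exotic one
without changing the algebra.

In what follows, groups are second countable and locally compact, and actions are
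point-norm continuous. A group is \emph{maximally almost periodic} if its finite
dimensional unitary representations separate points. Abelian groups and compact
groups are amenable and maximally almost periodic. A \emph{trace} is a nonzero
densely defined lower semicontinuous trace. On a simple algebra it is faithful,
and it is finite on the Pedersen ideal. We extend it normally to the weak closure
in its GNS representation, and so to multipliers, and we write $d_\tau(a)$ for
the trace of the support projection of $a$. The tracial state of $\Zh$ is
$\tau_{\Zh}$. We abbreviate completely positive contractive to c.p.c.

We use \emph{strict comparison} in the following form (\cite{Ror04,ERS,Haa}). If
$C$ is simple, nuclear and $\Zh$-stable, $a,b\in C_+$, $b\neq0$, and
$d_\tau(a)\le\frac12d_\tau(b)$ for all traces $\tau$, then $a\precsim b$. If
there are no traces, $C$ is purely infinite. By a \emph{quasicentral} approximate
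unit of a separable $G$-algebra we mean one which asymptotically commutes with a
given separable set of multipliers, and is asymptotically invariant uniformly on
compact subsets of $G$. These exist by \cite[Lemma 1.4]{Kas}.

We need one technical definition. Let $\Sigma$ be either a point or $G$, with the
left translation action. An action $\gamma$ of $G$ on $B$ is \emph{excisive} (over
$\Sigma$) if there are a nondegenerate equivariant inclusion
$C_0(\Sigma)\subseteq M(B)$, a nonzero equivariant c.p.c.\ $C_0(\Sigma)$-bimodule
map $P\colon B\to C_0(\Sigma)$, and positive contractions $a_n\in M(B)$ such that
\begin{gather*}
\|a_nxa_n-P(x)a_n^2\|\to0,\qquad \sup_{g\in K}\|\gamma_g(a_n)-a_n\|\to0,\\
\|[a_n,f]\|\to0,\qquad \|fa_n\|\to\|f\|
\end{gather*}
for all $x\in B$, $f\in C_0(\Sigma)$ and compact $K\subseteq G$. If $B$ is
separable and has an invariant pure state $\omega$, then $\gamma$ is excisive over
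a point, as in \cite{AAP}. Indeed, let $L$ be the left kernel of $\omega$ in the
unitization, so that $\ker\omega=L+L^*$. Take $P=\omega$ and $a_n=1-h_n$, where
$(h_n)$ is a quasicentral approximate unit of $L\cap L^*$. Taking tensor products
of such sequences shows that an excisive action remains excisive when it is
tensored with the trivial action on a separable algebra.

\begin{Thm}\label{thm:main}
Let $G$ be an amenable group, and let $\gamma$ be an action of $G$ on a simple
separable nuclear $C^*$-algebra $B$. Suppose that:
\begin{enumerate}
\item[(i)] $B\rtimes_\gamma G$ is simple and has a trace;
\item[(ii)] every trace on $B\rtimes_\gamma G$ is infinite on every nonzero
positive element of $B$;
\item[(iii)] $\gamma$ has an invariant pure state or, more generally, is excisive.
\end{enumerate}
Then there is an action $\beta$ of $G$ on $B\otimes\Zh$ such that
$(B\otimes\Zh)\rtimes_\beta G$ is simple and does not have strict comparison. In
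particular, it is not $\Zh$-stable.
\end{Thm}

\begin{Cor}\label{cor:main}
In each of the following cases there is an action $\beta$ of $G$ on $B$ such that
$B\rtimes_\beta G$ is simple but not $\Zh$-stable.
\begin{enumerate}
\item[(a)] $G$ is $\T$ or $\R$, and $B$ is any classifiable $C^*$-algebra.
\item[(b)] $G$ is any non-discrete amenable maximally almost periodic group, and
$B$ is any simple separable nuclear $\Zh$-stable $C^*$-algebra with a trace.
\item[(c)] $G$ is any non-discrete amenable group, and $B$ is a suitable
classifiable $C^*$-algebra, depending on $G$ and not necessarily unital.
\end{enumerate}
\end{Cor}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We have to find actions which satisfy (i)--(iii). For (b) and (c) we use Toeplitz
algebras, in the spirit of \cite{Kum,Suz}.

For $0<\lambda<1$, choose $h\in\Zh_+$ with $d_{\tau_\Zh}(h)=\lambda$. Let
$M_\lambda=\overline{h\Zh}\otimes\Zh$. This is a right Hilbert module over
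$\Zh\otimes\Zh\cong\Zh$, and we let $\Zh$ act on the left through the second
factor. If $\sum_l\rk{\zeta_l}{\zeta_l}=1$ strictly on $M_\lambda$, then
\begin{equation}\label{eq:dim}
\sum_l\tau_\Zh(\ip{\zeta_l}{z\zeta_l})=\lambda\tau_\Zh(z)\qquad(z\in\Zh).
\end{equation}
Let $Q$ be a separable nuclear $G$-algebra. Let $Y_1,Y_2,\ldots$ be nonzero
nondegenerate separable $G$-correspondences over $Q$, each of which occurs
infinitely often in the list, and let $\lambda_j\in(0,1)$. Let $\cT$ be the
Toeplitz algebra of the correspondence $F=\bigoplus_jY_j\otimes M_{\lambda_j}$
over $Q\otimes\Zh$. We write $T_\eta$, for $\eta\in F^{\otimes n}$, for the
creation operators. The algebra $\cT$ is separable and nuclear, and
$Q\otimes\Zh\to\cT$ is a $KK$-equivalence (\cite{Pim,Kat}). The group $G$ acts on
$\cT$, and $\cT\rtimes G$ is the algebra obtained by the same construction from
$Q\rtimes G$ and the $Y_j\rtimes G$ (\cite{BKQR}). We record three facts.

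\emph{First, $\cT$ is simple if $0$ and $Q$ are the only ideals $J\subseteq Q$ with
$\ip{Y_j}{JY_j}\subseteq J$ for all $j$.} Consider a nonzero representation of
$\cT$. Its kernel on $Q\otimes\Zh$ has the form $J\otimes\Zh$ for a proper ideal
$J$ of this kind, so it is zero. The same applies to the kernel of the left action
on $F$. Each $Y_j$ occurs infinitely often. Hence $Q\otimes\Zh$ acts faithfully on
the orthogonal complement of the ranges of the $T_\eta$, when $\eta$ runs over any
finitely many summands of $F$. By \cite[Theorem 3.1]{FR}, this condition implies
that the representation is faithful.

\emph{Second, if $Q=C_0(\Sigma)$ then the action on $\cT$ is excisive.} Let
$P_0\colon\cT\to Q\otimes\Zh$ be the compression to the degree zero part of the
Fock module. Let $h$ run through a quasicentral approximate unit of
$\cK(F)\subseteq\cT$. Then $(1-h)T_\eta\to0$ for $\eta\in F$, so
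\[
(1-h)x(1-h)-P_0(x)(1-h)^2\to0\qquad(x\in\cT).
\]
Choose a pure state $\omega$ of $\Zh$ and a sequence $(s_n)$ in $\Zh$ which excises
it as above. Put $P=(\id\otimes\omega)\circ P_0$ and
$a_n=s_n^{1/2}(1-h_n)s_n^{1/2}$, with $h_n$ far enough along the approximate unit.
The first three conditions follow, and
$\|fa_n\|\ge\|P_0(fa_n)\|=\|f\otimes s_n\|=\|f\|$.

\emph{Third, if $Q=\C$ and $\sum_j\lambda_j\dim Y_j=1$, then $\cT$ has a unique
tracial state.} By \eqref{eq:dim}, the trace on $\Zh$ induced from $\tau_\Zh$ by $F$
is $\tau_\Zh$. So \cite[Theorem 2.1]{LN} gives a KMS state for the gauge action at
every positive inverse temperature. A limit point of these states, as the inverse
temperature tends to $0$, is tracial. For uniqueness, let $\tau$ be a tracial
state. For a nonempty word $w=j_1\cdots j_n$, let $F_w$ be the corresponding
summand of $F^{\otimes n}$. Let $p_w\in\cT^{**}$ be the join of the range
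projections of the $T_\eta$, $\eta\in F_w$. By \eqref{eq:dim},
$\tau(p_w)=\prod_l\lambda_{j_l}\dim Y_{j_l}<1$. For $\eta\in F_w$ we have
$T_\eta=p_wT_\eta$ and $T_\eta p_{w'}=p_{ww'}T_\eta$. Hence
$\tau(T_\eta)=\tau(p_{w^l}T_\eta)$ for all $l$, and so $\tau(T_\eta)=0$. Now
$\tau(T_\eta T_\zeta^*)=\tau(T_\zeta^*T_\eta)$, and $T_\zeta^*T_\eta$ is an element
of $\Zh$, a creation operator, or the adjoint of one. This determines $\tau$.

\emph{Proof of} (b). Choose an injective continuous homomorphism from $G$ into a
compact metrizable group $\overline G$. Let $Q=\C$, let the $Y_j$ run through the
irreducible representations of $\overline G$, and arrange that
$\sum_j\lambda_j\dim Y_j=1$. Then $\cT$ is simple and has a unique tracial state, so
$\cT\otimes\Zh\cong\Zh$ by classification. The group $G$ is unimodular
(\cite{LR}), so the dual weight of the tracial state is a trace on $\cT\rtimes G$.

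To see that $\cT\rtimes G$ is simple, we first check that $L^2(\overline G)$ weakly
contains the regular representation of $G$. Let $f\in C_c(G)$, and let
$\kappa\geq0$ be a continuous positive definite function on $\overline G$ with
$\kappa(1)=1$ and small support. The function
\[
g\mapsto\int_G\int_G\overline{f(t)}f(s)\kappa(t^{-1}gs)\,ds\,dt
\]
is a positive definite coefficient of $L^2(\overline G)$. On each compact
neighborhood of $1$ in $G$, the normalized restrictions of the $\kappa$ form an
approximate identity as their supports shrink. So, given a compact subset of $G$,
positive multiples of these functions converge uniformly on it to
$g\mapsto\int\overline{f(t)}f(g^{-1}t)\,dt$, as required. Now let
$J\subsetneq C^*(G)$ be an ideal which is invariant under all the $Y_j\rtimes G$,
and let $W$ be a representation with kernel $J$. Then $J$ is killed by every
$Y_j\otimes W$, hence by $L^2(\overline G)\otimes W$, and hence by the regular
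representation. Since $G$ is amenable, $J=0$. Thus $\cT\rtimes G$ is simple.

Next, $\cT\rtimes G$ has no tracial state. Suppose $\tau$ is one. Let $u_g$ be the
canonical unitaries and put $\chi(g)=\tau(u_g)$. The functional
$z\mapsto\tau(zu_g)$ on $\Zh$ is tracial, so it equals $\chi(g)\tau_\Zh$. With
\eqref{eq:dim} this gives $\tau(u_gp_j)=\lambda_j\Tr(Y_j(g))\chi(g)$. Taking $g=1$
gives $\sum_j\tau(p_j)=1$, and therefore
\[
\chi(g)=\Big(\sum_j\lambda_j\Tr(Y_j(g))\Big)\chi(g).
\]
For $g\ne1$ the sum has real part less than $1$, so $\chi(g)=0$. This is impossible,
since $\chi$ is continuous, $\chi(1)=1$ and $G$ is not discrete.

For $B$ as in (b), the action on $B\otimes\cT$ which is trivial on $B$ satisfies (i)
and (iii). Suppose that a trace $\tau$ on $B\otimes(\cT\rtimes G)$ is finite on a
nonzero positive element of $B\otimes\cT$. By simplicity, it is finite on the
Pedersen ideal of $B\otimes\cT$, and so on $x\otimes1$ for some nonzero $x\in B_+$.
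Then $y\mapsto\tau(x\otimes y)$ is a bounded trace on $\cT\rtimes G$, which we have
excluded. So (ii) holds, and Theorem~\ref{thm:main} gives the required action on
$B\otimes\cT\otimes\Zh\cong B$.

\emph{Proof of} (c). Let $Q=C_0(G)$, with the left translation action. Choose a dense
sequence $(g_j)$ in $G$ in which every term recurs infinitely often. Let $Y_j$ be the
correspondence given by right translation by $g_j$, and let $\sum_j\lambda_j=1$. By
density, $Q$ has no nontrivial invariant ideals. So $\cT$ is simple and
$\cT\otimes\Zh$ is classifiable, and (iii) holds. We have
$Q\rtimes G\cong\cK(L^2(G))$, and all automorphisms of this algebra are inner. Hence
$\cT\rtimes G\cong\cK(L^2(G))\otimes\cT_0$, where $\cT_0$ is obtained from $Q=\C$ and
$Y_j=\C$. This gives (i). A trace on $\cT\rtimes G$ which is finite on a nonzero
positive element of $\cT$ is finite on $C_c(G)_+$. But it restricts to a positive
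multiple of $\Tr$ on $\cK(L^2(G))$, and no nonzero multiplication operator on
$L^2(G)$ is of trace class. So (ii) holds, and Theorem~\ref{thm:main} applies.

\emph{Proof of} (a). By (b), we may assume that $B$ has no trace, so that it is a
Kirchberg algebra. A nonunital Kirchberg algebra is the stabilization of a unital
one, so we may also assume that $B$ is unital. Condition (ii) is then automatic
whenever the crossed product is simple.

Fix $\lambda>1$ and set
\[
H_0=K_0(B)[t^{\pm1}]\oplus\Z[t^{\pm1},(1-t)^{-1}],\qquad H_1=K_1(B)[t^{\pm1}].
\]
By the range theorem (\cite{Ell,GLN}), there is a unital classifiable algebra $A_0$
with $K$-groups $H_0$ and $H_1$ and unit class $([1_B],1)$, whose unique tracial
state induces the map $(x,q)\mapsto q(\lambda)$ on $H_0$. Let $A=A_0\otimes\cK$, let
$e\in A$ be the unit of $A_0$, and let $e'\in A$ be a projection of class $t[e]$.
Multiplication by $t$ is an isomorphism from the Elliott invariant of $A_0$ to that
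of $e'Ae'$. By classification it is induced by an isomorphism of algebras.
Stabilizing, we get an automorphism $\alpha$ of $A$ which acts as $t$ on $K_*(A)$ and
scales the trace by $\lambda$. Replace $(A,\alpha)$ by
\[
\big(A\otimes\Zh^{\otimes\Z}\otimes\Zh,\ \alpha\otimes\mathrm{shift}\otimes\id\big),
\]
which has the same properties. The nonzero powers of $\alpha$ are outer, so
$A\rtimes\Z$ is simple (\cite{Kis}). It is $\Zh$-stable and has no trace, so it is
purely infinite. The map $1-t$ is injective on $H_*$ with cokernel $K_*(B)$. The
Pimsner--Voiculescu sequence and the Kirchberg--Phillips theorem now give
$e(A\rtimes\Z)e\cong B$.

The dual action restricts to a circle action on this corner. Its crossed product is
Morita equivalent to $A$, so (i) holds. For (iii), take a product pure state $\omega$
of $A$ with $\omega(e)=1$, whose factor at $0\in\Z$ is inequivalent to its factors at
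all other integers. The states $\omega\circ\alpha^n$ are pairwise inequivalent, so the
representation of $A\rtimes\Z$ induced from $\omega$ is irreducible. Hence the
composition of $\omega$ with the canonical expectation is an invariant pure state of
the corner. This settles the case $G=\T$.

For $G=\R$, carry out the construction for $B$ with $\lambda=2$ and for
$\mathcal O_\infty$ with $\lambda=3$. This gives $(A_1,\alpha_1)$ and
$(A_2,\alpha_2)$, and an action of $\T^2$ on $B\otimes\mathcal O_\infty\cong B$ with
an invariant pure state. Compose this action with $s\mapsto(2^{is},3^{is})$. The
crossed product by the resulting flow is a full corner of
\[
\big((A_1\otimes A_2)\rtimes\Z^2\big)\rtimes\R\cong C_0(\R,A_1\otimes A_2)\rtimes\Z^2 .
\]
With a suitable orientation of $\R$, the generators of $\Z^2$ act by $\alpha_1$ and
$\alpha_2$ on the fibers, and by translation by $\log2$ and $\log3$ on $\R$. The
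action on the primitive ideal space $\R$ is free and minimal, so the crossed product
is simple (\cite{AS}). If $\tau$ is a trace on $A_1\otimes A_2$, then one of the two
traces $f\mapsto\int\tau(f(s))e^{\pm s}\,ds$ is invariant. So (i) holds, and
Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here is the plan. Let $N$ denote $B\otimes\Zh$ with the given action. We represent $N$
covariantly on a continuous field of Hilbert spaces. The range of every nonzero
positive element of $N$ will contain a nowhere vanishing section, while the range of a
certain $b\in N\rtimes G$ will not. We adjoin to $N$ the cone over the compact
operators of the field. The projection onto a unit section is then tracially
negligible, and yet it is not dominated by $b$. To restore simplicity, we find an
approximately equivariant copy $\theta$ of the cone inside $N$, replace each element
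$k$ of the cone by $k+\theta(k)$, and repeat this infinitely often. The obstruction
survives in the crossed product of the limit. If we forget the action, however, the
field is so large that $k+\theta(k)$ can be conjugated back into $N$, and the limit is
isomorphic to $N$.

Fields in which every section vanishes somewhere go back to Dixmier and Douady
(\cite{DD}; see also \cite{BlK}), and their use against comparison goes back to
\cite{Vil,Ror03}. We obtain ours from a fixed point theorem, without characteristic
classes. The limit is a generalized inductive limit in the sense of \cite{BK}. The
conjugation combines an absorption argument in the style of \cite{EK} with
Voiculescu's device of sliding along a homotopy (\cite{Voi91}).

We fix the following notation.
\begin{enumerate}
\item Let $N=B\otimes\Zh^{\otimes\infty}\cong B\otimes\Zh$. We write $\gamma$ also for
$\gamma\otimes\id$, and set $C=N\rtimes G=(B\rtimes G)\otimes\Zh^{\otimes\infty}$. This
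algebra is simple, nuclear and $\Zh$-stable. Conditions (i) and (iii) pass to $N$. So
does (ii), because a trace which is finite on one nonzero positive element of $N$ is
finite on the Pedersen ideal of $N$, which contains that of $B$. Fix a trace
$\tau=\tau_0\otimes\tau_\Zh$ on $C$.

\item Let $e=f(h)$, where $h\in B\rtimes G$ is positive of norm one, and
$f\colon[0,1]\to[0,1]$ is continuous, vanishes near $0$, and equals $1$ near $1$. Let $p$
be the spectral projection of $e$ for $\{1\}$ in the GNS representation of $\tau$. Then
$0<\tau(p)\le d_\tau(e)<\infty$. For $n\ge0$, choose a positive element $z_n$ with
spectrum $[0,1]$ in the $n$-th copy of $\Zh$, such that
\[
d_\tau(ez_n)=d_\tau(e)\,d_{\tau_\Zh}(z_n)<2^{-n-1}\tau(p).
\]
Set $b=ez_0$.

\item Let $X$ be the set of positive functionals $\varphi$ on $C$ such that
$\|\varphi\|\le1$, $\varphi(e)=1$, and $\varphi(ez_n)=0$ for all $n\ge1$. It is a weak*
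compact, metrizable, convex set of states. We shall see that it is not empty.

\item Let $\cE$ be the Hilbert $C(X)$-module obtained from $C(X,C)$ with the inner
product $\ip{c}{c'}(\varphi)=\varphi(c(\varphi)^*c'(\varphi))$. Its fiber $\cE_\varphi$ is
the GNS space of $\varphi$. The algebra $C$ acts nondegenerately on $\cE$. So we have a
covariant representation of $(N,G)$ on $\cE$, and we regard $N$ as a subalgebra of
$\cL(\cE)$. Let $\xi$ be the class of the constant function $e$. Then $\ip\xi\xi=1$,
$e\xi=\xi$, and $z_n\xi=0$ for $n\ge1$. The sections $c\xi$, for $c\in C(X,C)$, are dense.

\item For a $C^*$-algebra $D$, write $\Cone(D)=C_0((0,1],D)$. Set
\[
I=\Cone(\cK(\cE)),\qquad A=N+I\subseteq M(I),
\]
where $N$ acts by constant functions. Then $A$ is separable and nuclear. Let $\alpha$ be
the action on $M(I)$ implemented by the representation of $G$ on $\cE$. It is continuous
on $A$, and it extends $\gamma$. We write elements of $A$ as $y=x+k$ with $x\in N$ and
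$k\in I$. For $s\in[0,1]$ we set $k^s(t)=k(st)$ and $y^s=x+k^s$, so that $y^0=x$ and
$y^1=y$.
\end{enumerate}

\begin{Claim}[A]
For every $\eta\in\cE$, the section $b\eta$ vanishes at some point of $X$. For every
nonzero $d\in N_+$, there is $\eta\in\cE$ such that $d\eta$ vanishes nowhere. Finally,
$z_n\eta\to0$ for all $\eta\in\cE$.
\end{Claim}

Let $y\in C_+$ satisfy $d_\tau(y)\le d_\tau(b)$. Let $q$ be the join of the supports of
$y$ and of the $ez_n$, $n\ge1$. Then $\tau(q)<\tau(p)$, so $p\wedge(1-q)\ne0$. A unit
vector in the range of this projection gives a state in $X$ which vanishes on $y$. In
particular $X\neq\emptyset$. It follows that for $c\in C(X,C)$ the set-valued map
\[
\varphi\mapsto\{\psi\in X:\psi(c(\varphi)^*b^2c(\varphi))=0\}
\]
has nonempty values. The values are convex and the graph is closed. By the
Kakutani--Fan--Glicksberg theorem (\cite{Gli}), the map has a fixed point, and $bc\xi$
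vanishes there. The first assertion follows by density and compactness.

For the second, assume $\|d\|\le1$, and let $h\in C$ be a strictly positive contraction.
For every trace $\sigma$ on $C$, condition (ii) gives
\[
d_\sigma(dhd)\ge\sup_l\sigma(dh^{1/l}d)=\sigma(d^2)=\infty .
\]
By strict comparison there is $c\in C$ with $\|c^*dhdc-e\|<1$. Since $\ip{\xi}{e\xi}=1$,
the section $dc\xi$ vanishes nowhere. The last assertion holds because
$z_nc\xi=[z_n,c]\xi\to0$ for $c\in C$. This proves Claim (A).

Consider separable $G$-algebras on which $N$ acts equivariantly by multipliers. Call a
sequence of c.p.c.\ maps $\theta_n$ between two such algebras \emph{admissible} if
\begin{gather*}
\|\theta_n(kk')-\theta_n(k)\theta_n(k')\|\to0,\qquad\|\theta_n(xk)-x\theta_n(k)\|\to0,\\
\sup_{g\in K}\|\theta_n(g\cdot k)-g\cdot\theta_n(k)\|\to0
\end{gather*}
for all $k,k'$, all $x\in N$ and all compact $K\subseteq G$. Since the maps are
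contractions, these limits are uniform for arguments in compact sets. So the composition
of two admissible sequences is admissible, once the outer one is replaced by a sufficiently
sparse subsequence. Asymptotic lower bounds for norms pass to the composition in the same
way.

\begin{Claim}[B]
There is an admissible sequence $\theta_n\colon I\to N$ such that
$\|\theta_n(k)\|\to\|k\|$ and $\|\theta_n(k)k'\|\to0$ for all $k,k'\in I$.
\end{Claim}

We first compose three admissible sequences
\[
I\to\Cone(\cK(H))\to\Cone(\cK(\cH))\to N,
\]
along each of which the norm of the value at $t=1$ is asymptotically not decreased. (For
the last one, this means that $\liminf_n\|\Psi_n(k)\|\ge\|k(1)\|$.)

Let $(\varphi_j)$ be a dense sequence in $X$, and let $H=\bigoplus_j\cE_{\varphi_j}$, with
its covariant representation $(\rho,U)$. The first sequence is given by evaluation at
$\varphi_1,\ldots,\varphi_n$.

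Let $\Sigma$, $P$ and $(a_n)$ witness that $\gamma$ is excisive on $N$. Let $\cH$ be the
Hilbert $C_0(\Sigma)$-module obtained from $N$ with the inner product
$\ip{[x]}{[y]}=P(x^*y)$. Both $N$ and $G$ act on it. In the sequence algebra of $M(N)$, the
element $a=(a_n)$ commutes with $C_0(\Sigma)$, and
\[
f(a)\,x^*y\,f'(a)=P(x^*y)\,(ff')(a)\qquad(f,f'\in C_0((0,1]),\ x,y\in N).
\]
So $f\otimes[x]\mapsto xf(a)$ is a map of Hilbert modules. Therefore
\[
f\otimes\rk{[x]}{[y]}\mapsto xf(a)y^*
\]
defines a homomorphism from $\Cone(\cK(\cH))$ to the sequence algebra of $N$. Let $(\Psi_n)$
be a c.p.c.\ lift, which exists by the Choi--Effros theorem. The formula and the asymptotic
invariance of $(a_n)$ show that $(\Psi_n)$ is admissible. Since $\|\phi a_n\|\to\|\phi\|$ for
all $\phi\in C_0(\Sigma)$, the joint spectrum of $a$ and $C_0(\Sigma)$ contains
$\{1\}\times\Sigma$, and this remains true along any subsequence. Hence
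$\liminf_n\|\Psi_n(k)\|\ge\|k(1)\|$. This is the third sequence.

For the middle one we use Voiculescu's theorem (\cite{Voi76}). It implies that any two nonzero
nondegenerate representations of a simple separable nonelementary $C^*$-algebra on separable
Hilbert spaces are approximately unitarily equivalent. If $\Sigma$ is a point, then $\cH$ is a
Hilbert space with a representation $\pi$ of $C$. Choose unitaries $W_n\colon H\to\cH$ with
$\|\pi(c)W_n-W_n\rho(c)\|\to0$ for $c\in C$. For $m\in M(C)$ we then have
$(\pi(m)W_n-W_n\rho(m))\rho(c)\to0$, uniformly when $m$ runs over the group elements in a
compact subset of $G$. So $(\Ad W_n)$ is admissible on the compact operators, and hence on their
cones.

If $\Sigma=G$, let $(\pi_0,H_0)$ be the GNS representation of $x\mapsto P(x)(1)$. Then
$\cH=C_0(G,H_0)$, where $G$ acts by translation and $x\in N$ acts by
$g\mapsto\pi_0(\gamma_g^{-1}(x))$. Choose $\phi_n\in C_c(G,[0,1])$ which are asymptotically
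invariant in the supremum norm and satisfy $\phi_n(1)=1$. Then choose unitaries
$W_n\colon H\to H_0$ such that, for all $x\in N$,
\[
\sup_{g\in\operatorname{supp}\phi_n}
\|\pi_0(\gamma_g^{-1}(x))W_n-W_n\rho(\gamma_g^{-1}(x))\|\to0 .
\]
The homomorphisms which send $k\in\Cone(\cK(H))$ to the function
\[
(t,g)\mapsto W_nU_g^*\,k(t\phi_n(g))\,U_gW_n^*
\]
form an admissible sequence. The value of this function at $(1,1)$ has norm $\|k(1)\|$.

In both cases we obtain an admissible sequence $\vartheta_n\colon I\to N$ with
$\liminf_n\|\vartheta_n(k)\|\ge\|k(1)\|$. The maps $I\to\Cone(N)$ given by
$k\mapsto(s\mapsto\vartheta_n(k^s))$ are then admissible and asymptotically isometric. Compose them
with a c.p.c.\ lift $\Cone(N)\to N$ of the homomorphism $f\otimes x\mapsto(f(z_n)x)_n$. This lift is
admissible, because $(z_n)$ is an invariant central sequence. It is asymptotically isometric,
because $z_n$ lies in the $n$-th tensor factor and has spectrum $[0,1]$. Its values tend to $0$
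strictly on $\cE$ by Claim (A). This proves Claim (B).

\begin{Claim}[C]
Let $L\subseteq A$ and $K\subseteq G$ be compact, and let $\eps>0$. There are a c.p.c.\ map
$J\colon A\to A$, a positive contraction $d\in N$ and a unitary $v\in1+I$ such that, for all
$y,y'\in L$, $x\in L\cap N$, $k\in L\cap I$ and $g\in K$:
\begin{enumerate}
\item[(C1)] $\|J(yy')-J(y)J(y')\|<\eps$ and $\|J(\alpha_g(y))-\alpha_g(J(y))\|<\eps$;
\item[(C2)] $\|J(x)-x\|<\eps$ and $\|(J(y)-y)k\|<\eps$;
\item[(C3)] $\|\alpha_g(d)-d\|$, $\|[d,J(y)]\|$ and $\dist(J(y)d,N)$ are less than $\eps$, and
$\|xd\|>\|x\|-\eps$;
\item[(C4)] $\|[v,x]\|<\eps$ and $\dist(vJ(y)v^*,N)<\eps$.
\end{enumerate}
\end{Claim}

Write $\theta=(\theta_n)$. By Claim (B), the formulas
\[
r(x+k)=x+\theta(k),\qquad j(x+k)=x+\theta(k)+k
\]
define homomorphisms from $A$ to the sequence algebras of $N$ and of $A$, respectively. We take $J$
to be the $n$-th term of a c.p.c.\ lift of $j$, for a suitable $n$. Conditions (C1) and (C2) hold for
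all large $n$. For $h\in I$ we have $j(y)\theta(h)=\theta(yh)$ and $\theta(h)j(y)=\theta(hy)$. So (C3)
holds for all large $n$ with $d=\theta_n(h)$, if $h$ is far enough along a quasicentral approximate
unit of $I$.

For (C4), fix a free ultrafilter $\cU$, and regard $r$ and $j$ as maps into the ultrapowers $N_\cU$ and
$A_\cU$. It suffices to find a self-adjoint element of $I_\cU$ whose exponential $v$ satisfies
\begin{equation}\label{eq:goal}
\|vj(y)v^*-r(y)\|<\eps\qquad(y\in L).
\end{equation}
Indeed, $j(x)=r(x)=x$ for $x\in N$, so (C4) then holds for $\cU$-almost all $n$. The group plays no role
in this part of the argument.

Let $Y=(0,1]\times X$ and $\cF=C_0((0,1],\cE)$. Then $\cF$ is a Hilbert $C_0(Y)$-module and $I=\cK(\cF)$.
The algebra $N_\cU$ acts on the ultrapower modules $\cE_\cU$ and $\cF_\cU$. For $(t,\varphi)\in Y$, let
$\ev_{t,\varphi}$ be the evaluation representation of $A$ on $\cE_\varphi$.

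We first find linear maps $S_{t,\varphi}\colon\cE_\varphi\to\cE_\cU$ such that
\[
\ip{S_{t,\varphi}\eta}{S_{t,\varphi}\eta'}=\ip\eta{\eta'}1,\qquad
r(y)S_{t,\varphi}=S_{t,\varphi}\ev_{t,\varphi}(y).
\]
Let $k=f\rk\xi\xi\in I$, where $f\in C_0(Y)$ takes values in $[0,1]$ and equals $1$ exactly at
$(t,\varphi)$. Then $\|\theta_n(k)\|\to1$. Apply Claim (A) to $(\theta_n(k)-\|\theta_n(k)\|+1/n)_+$ and
normalize the resulting section. This gives $\eta_0\in\cE_\cU$ with $\ip{\eta_0}{\eta_0}=1$ and
$r(k)\eta_0=\eta_0$. Put $\omega(y)=\ip{\xi(\varphi)}{\ev_{t,\varphi}(y)\xi(\varphi)}$. Then
$\|k^lyk^l-\omega(y)k^{2l}\|\to0$ as $l\to\infty$, where $k^l$ here denotes the $l$-th power. So
$\ip{\eta_0}{r(y)\eta_0}=\omega(y)1$. We may therefore define $S_{t,\varphi}$ by
$\ev_{t,\varphi}(y)\xi(\varphi)\mapsto r(y)\eta_0$. The maps belonging to distinct points of $Y$ have
orthogonal ranges, because a self-adjoint element of $I$ can fix a given vector at one point and vanish at
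the other.

Choose $m$ so large that $\|y^s-y^{s'}\|<\eps/2$ whenever $y\in L$ and $|s-s'|\le1/m$. Let
\[
\varrho(y)=\diag(y^{1/m},y^{2/m},\ldots,y^{1})\in\cL(\cF^m).
\]
We next find $S\colon\cF^m\to\cF_\cU$ such that
\begin{equation}\label{eq:S}
\ip{S\zeta}{r(y)S\zeta'}=\ip{\zeta}{\varrho(y)\zeta'}
\end{equation}
for all $\zeta,\zeta'\in\cF^m$ and all $y$ in the unitization of $A$. By separability and a diagonal
argument, it is enough to achieve this approximately for finitely many $\zeta,\zeta',y$. The right hand
sides are then finitely many functions $f\in C_0(Y)$. Using a partition of unity, approximate each of them
uniformly by $\sum_lf(t_l,\varphi_l)f_l$, with a common finite family of functions $f_l\in C_c(Y)_+$ and
points $(t_l,\varphi_l)\in Y$. After perturbing the $t_l$, we may assume that the points
$(\nu t_l/m,\varphi_l)$, for all $l$ and for $\nu=1,\ldots,m$, are distinct. Then the map
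\[
(\zeta_1,\ldots,\zeta_m)\mapsto
\sum_{l,\nu}f_l^{1/2}\,S_{\nu t_l/m,\varphi_l}\big(\zeta_\nu(t_l,\varphi_l)\big)
\]
is the required approximate solution. Expanding inner products in \eqref{eq:S} shows that $S$ is
$C_0(Y)$-linear and that $r(y)S=S\varrho(y)$.

Let $S_0\colon\cF\to\cF_\cU$ be the diagonal inclusion. By Claim (B), $r(I)S_0=0$. Since $\varrho(I)$ acts
nondegenerately, the ranges of $S_0$ and $S$ are orthogonal. So $T=(S_0,S)\colon\cF^{m+1}\to\cF_\cU$
preserves inner products, and $\rk\zeta{\zeta'}\mapsto\rk{T\zeta}{T\zeta'}$ defines a homomorphism
$\Lambda\colon M_{m+1}(I)\to I_\cU$ with $\Lambda(k\oplus0)=k$. Put $\varrho_0(y)=y^0\oplus\varrho(y)$ and
$\varrho_1(y)=y\oplus\varrho(y)$. For $c\in M_{m+1}(I)$ we have
\[
j(y)\Lambda(c)=\Lambda(\varrho_1(y)c),\qquad j(y)-r(y)=\Lambda(\varrho_1(y)-\varrho_0(y)).
\]
A cyclic permutation matrix $w\in M_{m+1}$ conjugates $\varrho_1(y)$ to
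\[
\diag(y^{1/m},y^{2/m},\ldots,y^1,y^1),
\]
which is within $\eps/2$ of $\varrho_0(y)$ for $y\in L$. Write $w=\exp(iw_0)$ with $w_0$ self-adjoint. Put
$w_h=\exp(iw_0\otimes h)$, where $h$ runs through a quasicentral approximate unit of $I$. Then $w_h\to w$
strictly, and $w_h$ asymptotically commutes with $1\otimes N$. Since $\varrho_1(y)\in1\otimes N+M_{m+1}(I)$,
we get $w_h\varrho_1(y)w_h^*\to w\varrho_1(y)w^*$ in norm. The unitary
$v=1+\Lambda(w_h-1)=\exp(i\Lambda(w_0\otimes h))$ satisfies
\[
vj(y)v^*-r(y)=\Lambda\big(w_h\varrho_1(y)w_h^*-\varrho_0(y)\big).
\]
So \eqref{eq:goal} holds for a suitable $h$. This proves Claim (C).

We now pass to the limit. Let $K_1\subseteq K_2\subseteq\cdots$ be compact sets whose interiors cover $G$. We
recursively choose self-adjoint compact sets $L_1\subseteq L_2\subseteq\cdots$ in $A$, and $J_n,d_n,v_n$ as in
Claim (C) for $L_n$, $K_n$ and $\eps=2^{-n}$. We also choose contractions $x_n\in N$ with
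$\|x_nJ_n(y)-J_n(y)\|<2^{-n}$ for $y\in L_n$. Write $J_{n,m}=J_n\circ\cdots\circ J_m$. We arrange that
$\bigcup_nL_n$ meets each of $A$, $N$ and $I$ in a dense subset, and that $L_{n+1}$ contains:
\begin{itemize}
\item the sets $J_{n,m}(L_n)$ for $m\le n$, and the set $(v_n-1)J_n(L_n)$;
\item the elements $x_n$, $d_n$ and $v_n-1$;
\item finitely many elements of $N$ which witness the distance estimates in (C3) and (C4) for all $y\in L_n$.
\end{itemize}
By (C2), the bounded sequence $(J_{n,m}(y))_n$ is strictly Cauchy in $M(I)$ for $y\in\bigcup_nL_n$, and hence
for all $y\in A$. Call its limit $\Phi_m(y)$. The maps $\Phi_m\colon A\to M(I)$ are c.p.c., and
$\Phi_m=\Phi_{m+1}\circ J_m$. Summing the errors in (C1) and (C2), we get
\begin{equation}\label{eq:Phi}
\begin{aligned}
\|\Phi_n(yy')-\Phi_n(y)\Phi_n(y')\|&\le2^{1-n}, & \|\Phi_n(x)-x\|&\le2^{1-n},\\
\|\Phi_n(\alpha_g(y))-\alpha_g(\Phi_n(y))\|&\le2^{1-n}, & \|(\Phi_n(y)-y)k\|&\le2^{1-n}
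\end{aligned}
\end{equation}
for $y,y'\in L_n$, $x\in L_n\cap N$, $k\in L_n\cap I$ and $g\in K_n$.

Let $D$ be the norm closure of the increasing union $\bigcup_n\Phi_n(A)$. For $y\in\bigcup_nL_n$, the element
$w=\Phi_m(y)$ can be written, for all large $n$, as
\[
w=\Phi_n(y_n)=\Phi_{n+1}(J_n(y_n)),\qquad y_n=J_{n-1,m}(y)\in L_n .
\]
Such elements are dense in $D$. So \eqref{eq:Phi} shows that $D$ is a separable $C^*$-algebra, that it contains
$N$, and that $\alpha$ restricts to a continuous action on it. In the same notation, \eqref{eq:Phi} and the choice
of $L_{n+1}$ give $x_nw\to w$, so the inclusion $N\subseteq D$ is nondegenerate. Using (C3) they also give
\begin{equation}\label{eq:d}
\|[d_n,w]\|\to0,\qquad\dist(wd_n,N)\to0\qquad(w\in D).
\end{equation}
Three assertions remain. Together they prove the theorem, with $\beta$ obtained by transporting $\alpha$ to $N$.

\begin{Claim}[D]
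$D\cong N$.
\end{Claim}
\begin{Claim}[E]
$D\rtimes_\alpha G$ is simple.
\end{Claim}
\begin{Claim}[F]
$D\rtimes_\alpha G$ does not have strict comparison.
\end{Claim}

For Claim (D), note that by \eqref{eq:Phi} the elements $1+\Phi_{n+1}(v_n-1)$ are asymptotically unitary. Let $u_n$
be their unitary parts in the unitization of $D$. By (C4), \eqref{eq:Phi} and the choice of $L_{n+1}$,
\[
\|[u_n,x]\|\to0\quad(x\in N),\qquad\dist(u_nwu_n^*,N)\to0\quad(w\in D).
\]
For an inclusion of separable $C^*$-algebras, these two conditions imply that the algebras are isomorphic. This is
Elliott's one-sided intertwining argument, \cite[Proposition 2.3.5]{Ror02}. In particular, $D$ is simple and nuclear.

For Claim (E), let $\Pi$ be a nonzero representation of $D\rtimes G$, and let $y\in\ker\Pi$. The subalgebra
$C\subseteq D\rtimes G$ is simple and nondegenerate, so $\Pi$ is isometric on $C$. By \eqref{eq:d} and the asymptotic
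invariance of $(d_n)$, we have $\dist(yd_n,C)\to0$. Since $\Pi(yd_n)=0$, it follows that $\|yd_n\|\to0$. Now let
$D\rtimes G$ act on the Hilbert $D$-module $L^2(G)\otimes D$ by the regular representation, which is faithful because
$G$ is amenable. For $\eta$ in this module we have $\|d_n\eta-\eta d_n\|\to0$, again because $(d_n)$ is asymptotically
central and invariant. Hence $\|(y\eta)d_n\|\to0$, and so $\ip{y\eta}{y\eta}$ belongs to
\[
\{w\in D:\|wd_n\|\to0\}.
\]
This set is a closed ideal of $D$. By the last part of (C3), it contains no nonzero element of $N$. Since $D$ is simple,
it is zero. Thus $y\eta=0$ for all $\eta$, and $y=0$.

For Claim (F), evaluate at $t=1$ to get a covariant representation of $(D,G)$ on $\cE$. It integrates to a representation
of $D\rtimes G$ which extends that of $C$. Since $C$ is simple and $e$ is in its Pedersen ideal, there is $m$ such that $e$
is Cuntz subequivalent to the direct sum of $m$ copies of $b$.

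Let $k_0\in I$ be given by $k_0(t)=t\rk\xi\xi$. We first find finitely many
$c_\nu\in1\otimes\Zh^{\otimes\infty}\subseteq M(N)$ with
\begin{equation}\label{eq:avg}
\sum_\nu c_\nu^*c_\nu=1,\qquad\Big\|\sum_\nu c_\nu k_0c_\nu^*\Big\|<\frac1{4m}.
\end{equation}
Fix $l>8m$. A unital copy of the dimension drop algebra $Z_{l,l+1}$ in $\Zh^{\otimes\infty}$ provides c.p.c.\ order zero maps
$\psi$ on $M_l$ and $\psi'$ on $M_{l+1}$ with $\psi(1)+\psi'(1)=1$. Let the $c_\nu$ be the elements
$l^{-1/2}\psi^{1/2}(e_{st})$ and $(l+1)^{-1/2}(\psi')^{1/2}(e_{st})$, where the $e_{st}$ are the matrix units. The first
condition is immediate. At each point of $X$, the Gram matrix of the vectors $\psi^{1/2}(e_{st})\xi$ is a direct sum of $l$
copies of the positive matrix $(\ip{\xi}{\psi(e_{tt'})\xi})_{t,t'}$, whose trace is at most $1$. So the Gram matrix has norm at
most $1$. The same holds for $\psi'$. The norm in \eqref{eq:avg} is therefore at most $1/l+1/(l+1)<1/(4m)$.

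By \eqref{eq:Phi}, the maps $\Phi_n$ are asymptotically $N$-bimodule maps. Since $NI$ is dense in $I$, they are asymptotically
$M(N)$-bimodule maps on $I$. Also, $\Phi_n(k_0)\to k_0$ strictly. So for large $n$, the positive element $a_0=\Phi_n(k_0)\in D$
satisfies
\[
\Big\|\sum_\nu c_\nu a_0c_\nu^*\Big\|<\frac1{4m},\qquad\ip{\xi}{a_0\xi}>\frac34\ \text{ on }X.
\]
Put $a=ea_0e\in D\rtimes G$. The $c_\nu$ commute with $e$. Hence every trace $\sigma$ on $D\rtimes G$ satisfies
\[
\sigma(a)=\sum_\nu\sigma(c_\nu ac_\nu^*)\le\frac{1}{4m}\sigma(e^2)\le\frac14d_\sigma(b),
\]
and so $d_\sigma((a-\frac12)_+)\le\frac12d_\sigma(b)$. If $D\rtimes G$ had strict comparison, there would be $c\in D\rtimes G$ with
$\|c^*bc-(a-\frac12)_+\|<\frac14$. Since $e\xi=\xi$, we have $\ip{\xi}{(a-\frac12)_+\xi}>\frac14$ on $X$. So $\ip{c\xi}{bc\xi}>0$ at
every point of $X$, contrary to Claim (A). This proves Claim (F). Since $D\rtimes G$ is simple and nuclear, it follows that it is not
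$\Zh$-stable.
\end{proof}

We end with a remark and with the cases that remain open.

\begin{rmk}
By Takai duality and Corollary~\ref{cor:main}(a), every classifiable algebra is stably isomorphic to $C\rtimes\Z$ for some simple
separable nuclear $C^*$-algebra $C$ which is not $\Zh$-stable. This is the form in which \cite[Theorem 1]{Hir} is stated, for one
algebra. There $C$ is an AH algebra, which we do not claim here.

Together with the result of \cite{OAI} quoted at the beginning, Corollary~\ref{cor:main}(b) gives a characterization. Let $B$ be a
unital stably finite classifiable algebra, and let $G$ be amenable and maximally almost periodic. Then $G$ has an action on $B$ whose
crossed product is simple and not $\Zh$-stable if and only if $G$ is not discrete.
\end{rmk}

\begin{qst}
Does every non-discrete amenable group act on $\Zh$ with a crossed product which is simple and not $\Zh$-stable? For groups which are
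not maximally almost periodic, we have only produced an action on one classifiable algebra, and we cannot prescribe it.
\end{qst}

\begin{qst}
Does Corollary~\ref{cor:main}(b) hold for Kirchberg algebras satisfying the Universal Coefficient Theorem? We have proved this for $\T$
and $\R$. For profinite groups another method is needed. In that case the fixed point algebra of some open subgroup contains an infinite
projection, so condition (i) of Theorem~\ref{thm:main} always fails.
\end{qst}

\end{document}
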